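# The Symmetric Perceptron: Exact Learning Thresholds in the Teacher-Student Scenario

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously when Gibbs learning begins in the teacher-student symmetric binary Perceptron with the piecewise constant potential. The student becomes correlated with the teacher exactly at the sample density $\min(\alpha_1,\alpha_2)$, where $\alpha_1$ and $\alpha_2$ are closed-form functions of the margin $\kappa$ and the temperature $T$. We prove this at every temperature for $\kappa\le2$, and at every margin for low temperatures and for $T\ge6$. In this region, learning has a continuous stage followed by a discontinuous one if and only if $\alpha_2<\alpha_1$. Otherwise the student jumps from zero overlap to exact recovery, and we obtain the free entropy at every density. At large margins we find a third scenario, with two discontinuous transitions, and locate the temperatures separating the three scenarios to leading order. No replica ansatz is used.

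## I. Introduction

The binary Perceptron is a basic model of learning from examples. In the teacher-student (TS) setting, it reaches perfect generalization through a first-order transition [1–3]. Its symmetric version has two parallel decision hyperplanes, and has become a standard test case for rigorous work on storage capacity and on the isolation of solutions [4–6]. Such a symmetry can also delay all generalization until a critical number of examples has been seen [7].

Catania, Decelle and Korpe [8] studied the symmetric Perceptron in the TS setting at all temperatures, using annealed and replica-symmetric calculations. They computed the instability line $\alpha_2$ of the uncorrelated phase and traced the other transitions numerically. They proposed that learning generically has two stages: a second-order transition to partial correlation, then a first-order transition to the teacher. They also observed that the two lines can exchange order.

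Part of this picture has a rigorous basis. At $T=0$ the model is the Bayes-optimal "symmetric door" channel. Barbier, Krzakala, Macris, Miolane and Zdeborová [9] proved a variational formula for its free entropy, derived the stability condition, and evaluated the transitions numerically. Niles-Weed and Zadik [10] proved an all-or-nothing transition for sparse teachers and balanced labels.

At $T>0$ the student is mismatched, and the Nishimori identities used in [9] fail. Variational formulas over overlap paths are now known for Perceptrons whose potentials are independent of their Gaussian patterns; see [11, 12] and the references in [12]. They do not by themselves locate the transitions of a planted model. Other recent work treats fluctuations in symmetric storage models [13], learning with concave log-weights and log-concave priors [14], and finite-temperature landscapes by the replica method [15].

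In this work we obtain the exact boundary of the uncorrelated phase, and the nature of the transition across it, at positive temperature as well as at $T=0$. The proof rests on two inequalities.

- From above, we average the partition function at fixed labels. A one-variable inequality shows that no intermediate overlap can dominate before $\min(\alpha_1,\alpha_2)$.
- From below, we write the thermal weight as a noise operator applied to the teacher's rule, and split this operator into two equal halves. This compares the student with a Bayes-optimal problem whose instability point is exactly $\alpha_2$.

The results prove the two-stage scenario of [8] and show where it ends. It occurs at no margin when $T\ge6$, and at each fixed $T>0$ it occurs only for bounded margins.

Section II defines the model. Section III gives the annealed bound, and Section IV gives the quenched bound and the main theorems. Section V lists what remains open. Appendices A and B contain the remaining proofs for Sections III and IV.

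## II. Definition of the model

The teacher $w_0$ and the $M=\lfloor\alpha N\rfloor$ patterns $\xi^\mu$ are independent and uniform on $\{-1,1\}^N$. For a margin $\kappa>0$, put $\sigma(w,\xi)=+1$ if $|w\cdot\xi|\le\kappa\sqrt N$, and $\sigma(w,\xi)=-1$ otherwise. The labels are $\sigma_0^\mu=\sigma(w_0,\xi^\mu)$. The piecewise constant potential counts errors:

$$
\mathcal H(w)=\#\{\mu:\sigma(w,\xi^\mu)\ne\sigma_0^\mu\},\qquad Z=\sum_{w\in\{-1,1\}^N}t^{\mathcal H(w)},\qquad F_N=\frac1N\mathbb E\ln Z .
$$

Here $t=e^{-\beta}\in[0,1)$, $\beta=1/T$ and $0^0=1$. The configurations $\pm w_0$ give $Z\ge2$.

Let $R=w\cdot w_0/N$ and $q=w\cdot w'/N$, where $w,w'$ are independent Gibbs samples. "With high probability" (w.h.p.) refers to both the disorder and the samples. We call a parameter point

- *paramagnetic* if $R\to0$ and $q\to0$ in probability;
- *suboptimal* if $\delta\le|R|\le1-\delta$ w.h.p., for some $\delta>0$;
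- *exact* if $w=\pm w_0$ w.h.p.

With $\varphi$ the standard normal density, set

$$
p_+=\operatorname{erf}(\kappa/\sqrt2),\quad p_-=1-p_+,\quad z_\sigma=t+(1-t)p_\sigma,\quad c=2\kappa\varphi(\kappa).
$$

The paramagnetic free entropy is $F_{\rm P}=\ln2+\alpha\sum_\sigma p_\sigma\ln z_\sigma$. The two thresholds are

$$
\alpha_1=\frac{\ln2}{-p_+\ln z_+-p_-\ln z_-},\qquad \alpha_2=\frac{z_+z_-}{(1-t^2)c^2},\qquad \alpha_c=\min(\alpha_1,\alpha_2). \tag{1}
$$

Thus $\alpha_1$ is the zero of $F_{\rm P}$, and $\alpha_2$ is the instability line computed in [8].

## III. Annealed free entropy at fixed labels

The plain annealed average is dominated by atypical label frequencies. We therefore hold the labels fixed, in the spirit of Morita's constrained annealing [16].

Let $\rho(R)$ be the correlation coefficient of $\mathbf 1_{|X|\le\kappa}$ and $\mathbf 1_{|X'|\le\kappa}$, where $X,X'$ are standard Gaussians with correlation $R$. Define

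$$
I(R)=\tfrac{1+R}2\ln(1+R)+\tfrac{1-R}2\ln(1-R),\qquad h=\ln2-I,
$$

$$
G(R)=\sum_\sigma p_\sigma\ln[1+\lambda_\sigma\rho(R)],\qquad \lambda_\sigma=z_\sigma^{-1}-1 .
$$

By the Hermite expansion, $\rho$ is an even power series with nonnegative coefficients. Its first term is $R^2/(2D)$, where $D=p_+p_-/c^2$. Hence

$$
\lim_{R\to0}\frac{G(R)}{I(R)}=\frac1D\sum_\sigma p_\sigma\lambda_\sigma=\frac1{\alpha_2},\qquad \frac{G(1)}{I(1)}=\frac1{\alpha_1}. \tag{2}
$$

**Proposition 1.** Let $A\subset[0,1]$ be closed, and let $Z_A$ be the part of $Z$ with $|R|\in A$. For every $\epsilon>0$, w.h.p.

$$
N^{-1}\ln Z_A\le F_{\rm P}+\max_A(\alpha G-I)+\epsilon .
$$

The next result says that $G/I$ is largest at one of the two endpoints in (2). It holds in the region

$$
\mathcal D=\{\kappa\le2\}\ \cup\ \{T\ge6\}\ \cup\ \{e^{-\beta}\le p_-/8\},
$$

which contains the whole line $T=0$.

**Proposition 2.** In $\mathcal D$, we have $\alpha_cG(R)<I(R)$ for $0<R<1$. Moreover, $\alpha_1\le\alpha_2$ if $T\ge6$ or $\kappa^2<1/2$, whereas $\alpha_2<\alpha_1$ if $\kappa\ge2$ and $e^{-\beta}\le p_-/8$.

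Both propositions are proved in Appendix A.

## IV. Quenched free entropy

The following lower bound holds at every margin and temperature.

**Proposition 3.** For every $\alpha$, $\liminf F_N\ge F_{\rm P}$. The inequality is strict if $\alpha>\alpha_c$.

*Proof.* In this proof $p_\sigma$ and $z_\sigma$ take their finite-$N$ values. By symmetry, the labels are i.i.d. and independent of $w_0$. Given the labels, the patterns have density

$$
f=2^{-N}\sum_w\prod_\mu\frac{\mathbf 1\{\sigma(w,\xi^\mu)=\sigma_0^\mu\}}{p_{\sigma_0^\mu}}
$$

with respect to the uniform measure, whose expectation we denote by $\mathbb E_0$.

Put $\theta_\sigma=(1-t)p_\sigma/z_\sigma$. Let $S$ be the standard resampling operator that keeps each pattern of label $\sigma$ with probability $\sqrt{\theta_\sigma}$, independently, and otherwise redraws it uniformly. It is self-adjoint, and $S^2$ keeps the pattern with probability $\theta_\sigma$. For any indicator $\chi$,

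$$
\theta_\sigma\frac{\chi}{p_\sigma}+1-\theta_\sigma=\frac{t+(1-t)\chi}{z_\sigma}.
$$

Therefore $Z=2^N\big(\prod_\mu z_{\sigma_0^\mu}\big)S^2f$. Applying Jensen's inequality to one factor $S$, and then self-adjointness, gives

$$
\mathbb E_0[f\ln S^2f]\ \ge\ \mathbb E_0[f\,S\ln Sf]\ =\ \mathbb E_0[Sf\ln Sf]\ =:K . \tag{3}
$$

The quantity $K$ is a relative entropy, so $K\ge0$. Averaging over the labels,

$$
F_N\ge F_{\rm P}+\mathbb EK/N-o(1).
$$

Appendix B2 shows that $\liminf\mathbb EK/N>0$ when $\alpha>\alpha_2$. When $\alpha>\alpha_1$, we simply have $F_N\ge0>F_{\rm P}$. ∎

The final step of learning is always a jump.

**Proposition 4.** Put $\bar\alpha=\pi/[4(1-t)p_+p_-]$. There are $\delta>0$ and integers $M_N^*$, depending on $\kappa$ and $T$, such that:

1. $\alpha_1-o(1)\le M_N^*/N\le\bar\alpha+o(1)$.
2. For any sequence of sample sizes $M$, w.h.p. $|R|\notin(1-\delta,1)$.
3. If $M<M_N^*$, then w.h.p. $|R|\le1-\delta$. This case applies whenever $\liminf F_N>0$.
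4. If $M\ge M_N^*+\epsilon N$ with $\epsilon>0$ fixed, then w.h.p. $w=\pm w_0$.

The proof is in Appendix B3. We can now state the main result.

**Theorem 1.** Let $(\kappa,T)\in\mathcal D$. For $\alpha<\alpha_c$, the system is paramagnetic and $F_N\to F_{\rm P}$. For every $\alpha>\alpha_c$, the overlap $|R|$ is bounded away from zero w.h.p. There are two cases.

**(i) One jump.** If $\alpha_1\le\alpha_2$, the system is exact for every $\alpha>\alpha_1$, and

$$
\lim_{N\to\infty}F_N=\max\{F_{\rm P},0\}\qquad\text{for all }\alpha>0 .
$$

**(ii) Continuous onset, then a jump.** If $\alpha_2<\alpha_1$, the system is suboptimal for $\alpha_2<\alpha\le\alpha_1$. W.h.p. $|R|\le r(\alpha)$, where $r(\alpha)\to0$ as $\alpha\downarrow\alpha_2$. Exact recovery follows through the jump of Proposition 4.

*Proof.* Appendix B1 shows that $N^{-1}\ln Z-F_N\to0$ in probability.

For $\alpha<\alpha_c$, Proposition 2 and (2) give $\alpha G<I$ on $(0,1]$. Propositions 1 and 3 then give $F_N\to F_{\rm P}$ and $R\to0$. The limit $q\to0$ is proved in Appendix B1.

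For $\alpha>\alpha_c$, choose $\delta$ with $\alpha G(\delta)<\liminf F_N-F_{\rm P}$. By Proposition 1, $Z_{[0,\delta]}/Z\to0$.

In case (i), write

$$
F_{\rm P}+\alpha G-I=h-\alpha[G(1)-G].
$$

This is nonpositive at $\alpha=\alpha_1$, and negative on $[0,1)$ for $\alpha>\alpha_1$. Since $Z\ge2$, Propositions 1 and 4(2) give both claims.

In case (ii), $\liminf F_N>F_{\rm P}\ge0$ on $(\alpha_2,\alpha_1]$, so Proposition 4(3) applies. Also $\alpha_2G<I$ on $(0,1]$. By compactness, the set $\{\alpha G\ge I\}$ shrinks to $\{0\}$ as $\alpha\downarrow\alpha_2$. Propositions 1 and 3 confine $|R|$ to any neighborhood of this set. ∎

### A. The Bayes-optimal case

At $T=0$, Theorem 1 gives the onset of learning in closed form at every margin:

$$
\alpha_c=\min\left\{\frac1{H_2(p_+)},\ \frac{\pi e^{\kappa^2}}{2\kappa^2}\,p_+p_-\right\},
$$

where $H_2$ is the binary entropy in bits. There is a margin $\kappa_*\in(0.87,0.88)$ such that case (i) holds for $\kappa\le\kappa_*$ and case (ii) holds for all $\kappa>\kappa_*$ (Appendix A5). In particular, the suboptimal phase persists at all large margins, as the numerical results of [8] suggested.

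### B. Behavior in temperature

Theorem 1 covers all temperatures at $\kappa=1$, the margin of the $(\alpha,T)$ diagram in [8]. Together with Proposition 2, it also shows that learning is a single jump at every margin once $T\ge6$. At large margins a third behavior appears.

**Theorem 2.** Fix $\epsilon\in(0,1)$ and put $\beta_\dagger=\kappa^2/(4\log_2\kappa)$. The following holds for all sufficiently large $\kappa$.

**(a) One jump.** If $\beta\le(1-\epsilon)\beta_\dagger$, the conclusions of Theorem 1 hold, with case (i).

**(b) Two jumps.** Suppose $(1+\epsilon)\beta_\dagger\le\beta\le(1-\epsilon)\kappa^2/2$. The system is paramagnetic for small $\alpha$, suboptimal on an interval of positive length containing $\alpha_1$, and exact for $\alpha>\bar\alpha$. Here $\bar\alpha<\alpha_2$. There is $\delta=\delta(\kappa,T)>0$ such that, for every $\alpha$ and every $\eta>0$, w.h.p.

$$
|R|\in[0,\eta]\cup[\delta,1-\delta]\cup\{1\}.
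$$

**(c) Continuous onset, then a jump.** If $\beta\ge(1+\epsilon)\kappa^2/2$, the conclusions of Theorem 1 hold, with case (ii).

The proof is in Appendix B4. In regime (b), both the onset of correlation and the passage to the teacher cross a forbidden interval of overlaps. The dichotomy of Theorem 1 therefore cannot extend to all parameters.

## V. Conclusions

We have proved a closed formula for the onset of learning in the symmetric Perceptron, and a necessary and sufficient condition for two-stage learning, throughout $\mathcal D$. The uncorrelated phase there is paramagnetic up to its boundary, so no equilibrium spin-glass phase intervenes. At large margins, lowering the temperature leads from one jump, to two jumps, to a continuous onset followed by a jump.

Several questions remain open. We have not computed the free entropy inside the suboptimal phase at $T>0$, and there the position of the final jump is only bounded. Outside $\mathcal D$, our classification is asymptotic in $\kappa$. The linear potential of [8] is covered only at $T=0$, where the two potentials agree. Finally, our results concern equilibrium and do not address spinodals or Monte Carlo dynamics.

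## Appendix A: Annealed free entropy

We use the variables

$$
k=\kappa^2,\qquad R=\tanh s,\qquad v=\sinh^2s,\qquad a=\sinh s\cosh s .
$$

Then $I=s\tanh s-\ln\cosh s$ and $I'(R)=s$. Plackett's formula for the derivative of a bivariate normal probability gives

$$
D\rho'(R)=\frac{e^{kR/(1+R)}-e^{-kR/(1-R)}}{2k\sqrt{1-R^2}}=\frac{\cosh s}{k}\,e^{-kv}\sinh(ka). \tag{A1}
$$

The numerator of the first fraction increases with $R$, so $\rho$ is convex in the angle $\arcsin R$. All decimal constants below are evaluations of elementary functions or of the normal integral at the stated points.

### A1. Proof of Proposition 1

The joint law of $(w_0\cdot\xi,w\cdot\xi)/\sqrt N$ depends only on $N$ and $R$. By the central limit theorem and compactness, uniformly in $R$,

$$
\mathbb E\big[t^{\mathbf 1\{\sigma(w,\xi)\ne\sigma\}}\,\big|\,\sigma(w_0,\xi)=\sigma\big]=z_\sigma[1+\lambda_\sigma\rho(R)]+o(1).
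$$

Given $w_0$ and the labels, the patterns are independent. The label frequencies converge in probability to $p_\sigma$. There are $N+1$ possible overlaps, and at most $e^{Nh(R)}$ students have overlap $R$. The conditional Markov inequality proves the claim. ∎

### A2. Two comparison lemmas

The first lemma removes the temperature from the problem.

**Lemma 1.** Let $m,\lambda>0$. At every $R$ where $1+\lambda\rho<e^{mI}$,

$$
G<mI\,\max\left\{\frac{D}{\lambda\alpha_2},\ \frac{G(1)}{\ln(1+\lambda)}\right\}. \tag{A2}
$$

If $\lambda\ge\max_\sigma\lambda_\sigma$, the second entry is the maximum.

*Proof.* Put $r_\sigma=\lambda_\sigma/\lambda$ and $\Gamma(j)=\sum_\sigma p_\sigma\ln(1-r_\sigma+r_\sigma e^j)$. Then $G=\Gamma(\ln(1+\lambda\rho))$, and

$$
e^j\Gamma''(j)=\sum_\sigma p_\sigma\frac{r_\sigma(1-r_\sigma)}{[r_\sigma+(1-r_\sigma)e^{-j}]^2}.
$$

Each summand is nondecreasing in $j$, whether $r_\sigma\le1$ or $r_\sigma>1$. So $\Gamma$ is first concave and then convex, where either part may be empty.

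The two entries in (A2) are $\Gamma'(0)$ and $\Gamma(j_1)/j_1$, with $j_1=\ln(1+\lambda)$. Call their maximum $L$. On the concave part, $\Gamma(j)\le\Gamma'(0)j\le Lj$. On the convex part of $[0,j_1]$, the function $\Gamma(j)-Lj$ is nonpositive at both ends, hence throughout. This proves (A2). If all $r_\sigma\le1$, then $\Gamma$ is convex, which gives the last claim. ∎

Let $B_m=(e^{mI}-1)/(2^m-1)$, which decreases with $m$. Suppose $\rho<B_m$ on $(0,1)$. Taking $\lambda=2^m-1$ in Lemma 1 gives two criteria.

- **(C1)** If $2^m\ge\max_\sigma z_\sigma^{-1}$, then $\alpha_1G<I$ on $(0,1)$. By (2), $\alpha_1\le\alpha_2$.
- **(C2)** If $(2^m-1)/m=D$, then $\alpha_cG<I$ on $(0,1)$.

The second lemma handles large overlaps.

**Lemma 2.** Suppose that $\rho<B_m$ on $(0,R_1]$, and that at $R=R_1$

$$
(e^{mh}-1)/m\le s\operatorname{sech}s\,\arccos R. \tag{A3}
$$

Then $\rho<B_m$ on $(0,1)$.

*Proof.* Use the variable $\gamma=\arcsin R$. The derivative $dB_m/d\gamma$ is proportional to $s\operatorname{sech}s\,e^{mI}$. Its logarithmic derivative in $s$, multiplied by $s$, is

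$$
1-s\tanh s+m(s\operatorname{sech}s)^2 .
$$

This is positive while $s\tanh s\le1$, and decreasing afterwards. So $dB_m/d\gamma$ is unimodal.

Condition (A3) says that the slope of $B_m$ at $\gamma_1=\arcsin R_1$ is at least the slope of its chord over $[\gamma_1,\pi/2]$. By unimodality, $B_m$ lies above this chord. The convex function $\rho$ starts strictly below the chord and meets it at $\pi/2$, so it stays strictly below in between. ∎

### A3. Margins $\kappa\le2$

The function

$$
\mathcal L(m)=\ln\frac{2^m-1}{m}=\ln\int_0^{\ln2}e^{mx}dx
$$

is increasing and convex. Define $m(k)$ by $\mathcal L(m(k))=\ln D$. Let $m_0(k)$ be the piecewise linear function through the points

$$
(0,\,3.4),\quad(\tfrac12,\,1.5),\quad(1,\,0.7),\quad(2,\,0),\quad(4,\,0.7).
$$

**Lemma 3.** For $0<k\le4$, we have $m(k)\ge\max\{m_0(k),1/4\}$, and $\rho<B_{m(k)}$ for $0<v\le2$.

*Proof.* Put $\ell(u)=\ln(\sinh u/u)$. It is convex and satisfies $\ell'(u)\le u/3$. By (A1),

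$$
\Lambda_k:=\ln\frac{D\rho'}{I'}=\ln(1+v)+\ell(s)+\ell(ka)-kv. \tag{A4}
$$

This is convex in $k$. Hence $\ln D=\ln\int_0^1I'e^{\Lambda_k}dR$ is also convex in $k$.

*Step 1: $\Lambda_k<m_0(k)I$ for $0<v\le2$.* By convexity it suffices to treat the five nodes.

For $k=0$, the ratio of the $s$-derivatives of $\Lambda_0$ and $I$ is

$$
\frac{\sinh2s}{s}+\frac{\cosh s-(\sinh s)/s}{s^2}\cdot\frac{s}{\tanh s}\cdot\cosh s .
$$

It increases, so $\Lambda_0/I$ increases. At $v=2$ we have $s=1.14622$, $I=0.38658$ and $\Lambda_0=1.30872<3.4\,I$.

For the other nodes, write $m=m_0(k)$ and $Q=s/a$. Differentiating (A4) gives

$$
6(1+v)\,\partial_v(\Lambda_k-mI)\le6+(1+v)[k^2(1+2v)-6k]-Q(3m-1-v).
$$

We have $3/(3+2v)\le Q\le1$, where the lower bound is $\sinh u/u\le(2+\cosh u)/3$ at $u=2s$. Use the upper bound for $k=2$ and the lower bound otherwise. On $[0,v_k]$ this yields $\partial_v(\Lambda_k-mI)\le\omega\,\Pi'$, with the following data.

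| $k$ | $v_k$ | $1/\omega(v)$ | $\Pi(v)$ |
|---|---|---|---|
| $1/2$ | $2$ | $6(1+v)(3+2v)$ | $\frac14v(v-2)(v^2-2v+\frac32)$ |
| $1$ | $1.1$ | $6(1+v)(3+2v)$ | $v^4-2v^2-0.3v$ |
| $2$ | $0.5$ | $6(1+v)$ | $\frac83v^3+\frac12v^2-v$ |
| $4$ | $0.2$ | $6(1+v)(3+2v)$ | $16v^4+48v^3+35.5v^2-9.3v$ |

In each row $\Pi<0$ on $(0,v_k)$, and $\omega$ is positive and decreasing. Integration by parts gives $\Lambda_k<mI$ on $(0,v_k]$.

It remains to treat $v_k\le v\le2$ for $k=1,2,4$. Dropping the second exponential in (A1) gives

$$
\Lambda_k-mI\le U(s):=\ln\frac{\cosh s}{2ks}+\frac k2(1-e^{-2s})-mI .
$$

Here

$$
e^{2s}U''=e^{2s}/s^2+(1+R)^2(1-m+2msR)-2k .
$$

The first term is at least $e^2>7$. The second is positive, and it exceeds $1$ when $k=4$, because then $s>R>0.4$. So $U$ is convex on the range considered.

For $k=1,2,4$, the values of $U$ at $v_k$ are $-0.018$, $-0.034$ and $-0.053$. Its values at $v=2$ are $-0.101$, $-0.074$ and $-0.139$. Thus $U<0$ on the whole range.

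*Step 2: lower bounds on $m(k)$.* The function $\ln D$ lies above each of its tangents in $k$. The tangent slope is

$$
\partial_k\ln D=1-\frac1k+\frac{(1-2p_+)\,c}{2k\,p_+p_-}.
$$

The function $\mathcal L(m_0(k))$ is convex between consecutive nodes. It therefore suffices to compare it with one tangent at the two ends of each interval. In the table, the tangent is taken at the stated $\kappa$. Its end values are rounded down, and the required values of $\mathcal L$ are rounded up.

| range of $k$ | $\kappa$ | $p_+$ | $c$ | $\ln D$ | slope | tangent at ends | required |
|---|---|---|---|---|---|---|---|
| $[0,\frac12]$ | 0.58 | 0.43809 | 0.39113 | 0.4757 | −1.680 | 1.040, 0.200 | 1.034, 0.198 |
| $[\frac12,1]$ | 0.87 | 0.61570 | 0.47545 | 0.0457 | −0.628 | 0.207, −0.108 | 0.198, −0.114 |
| $[1,2]$ | 1.15 | 0.74986 | 0.47365 | −0.1790 | −0.233 | −0.104, −0.338 | −0.114, −0.366 |
| $[2,4]$ | 1.75 | 0.91988 | 0.30197 | −0.2129 | 0.112 | −0.332, −0.109 | −0.366, −0.114 |
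| $[1,4]$ | 1.50 | 0.86639 | 0.38855 | −0.2656 | 0.009 | −0.277, −0.250 | −0.278, −0.278 |

The first four rows prove $m(k)\ge m_0(k)$. The last row compares with $\mathcal L(1/4)$, and proves $m(k)\ge1/4$ on $[1,4]$. For $k\le1$ this bound follows from $m_0\ge0.7$.

By Step 1, $D\rho'<I'e^{m(k)I}$ for $0<v\le2$. Integrating gives $\rho<B_{m(k)}$ there. ∎

We now prove Proposition 2 for $\kappa\le2$. At $v=2$ and $m=7/4$, the left side of (A3) is $0.4057$ and the right side is $0.4073$. The left side increases with $m$. Lemmas 2 and 3 therefore give

$$
\rho<B_m\ \text{ on }(0,1),\qquad m=\min\{m(k),7/4\},\quad 0<k\le4. \tag{A5}
$$

*Case $1/2\le k\le4$.* At the endpoints, $D=1.293$ and $D=0.931$. By log-convexity, $D<1.35<e^{\mathcal L(7/4)}$. So $m(k)<7/4$, and (C2) applies.

*Case $k<1/2$ and $p_+\ge2^{-7/4}$.* Here $p_->0.47$. If $k\le0.4$, then (A5) holds with $m=7/4$. If $k>0.4$, it holds with $m\ge3/2$, and $p_+>0.47$. Since $z_\sigma\ge p_\sigma$, (C1) applies in both situations.

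*Case $p_+<2^{-7/4}$.* Take $2^m=1/p_+$. By (C1), it suffices to prove $\rho<B_m$. This is the second-moment condition of the rectangular storage problem [4, 6], and we give a short proof in the present range.

A centered interval has the largest Gaussian mass among its translates, and its mass is strictly concave in its width. Hence, for $R>0$,

$$
1+(2^m-1)\rho=\mathbb P(|X|\le\kappa,\,|X'|\le\kappa)/p_+^2<\cosh s .
$$

The ratio $(\ln\cosh s)/I$ increases to infinity, since the ratio of derivatives is $\sinh(2s)/2s$. It equals $1.703$ at $s=3/2$, so it equals $m$ at some $s_1>3/2$. Thus $\rho<B_m$ for $0<s\le s_1$.

At $s_1$ we have $I>1/2$. The standard entropy bound $h\le\ln2\,\operatorname{sech}s$ gives $mh\le(2\ln2)/e$, and therefore $(e^{mh}-1)/m\le1.31\,h$.

On the other hand, $h=\int_s^\infty u\operatorname{sech}^2u\,du$ has a log-concave integrand. So $s\operatorname{sech}^2s/h$ increases, and it exceeds $1.4$ at $s=3/2$. Since $\arccos R\ge\operatorname{sech}s$, condition (A3) holds at $s_1$, and Lemma 2 applies.

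### A4. High temperature

We first show that $\rho(R)$ is nonincreasing in $k$ for $k\ge3$. From (A4), with $u=ka$,

$$
\partial_s\partial_k\Lambda_k=\cosh2s\left[\frac{\sinh2u-2u}{\cosh2u-1}-\tanh2s\right].
$$

The fraction is at least $\tanh(2u/3)$. Indeed, with $x=2u/3$, this reduces to $2\sinh x+\tanh x\ge3x$, which follows from $2\cosh x+\operatorname{sech}^2x\ge3$.

For $k\ge3$ we have $2u/3\ge\sinh2s\ge2s$, so the bracket is nonnegative. The probability densities $\rho'$ on $[0,1]$ thus have a monotone likelihood ratio in $k$, and their distribution functions $\rho$ decrease.

Together with (A5), this gives $\rho<B_{1/4}$ at every margin. For $T\ge6$ we have $z_\sigma^{-1}\le e^{1/6}<2^{1/4}$, so (C1) applies.

### A5. Margins $\kappa\ge2$ at low temperature

Assume $t\le p_-/8$, and take $m=k^2/2$ and $\lambda=mD$. We check that $1+\lambda\rho<e^{mI}$ on $(0,1]$.

For $R\le3/4$, apply $1-e^{-bx}\le b(1-e^{-x})$ to (A1), with $b=(1-R^2)^{-1}$ and $x=2kR$. This gives

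$$
D\rho'\le\frac{\sinh kR}{k}\cdot\frac{e^{-kR^2/(1+R)}}{(1-R^2)^{3/2}}\le Re^{k^2R^2/6}<I'e^{mI}.
$$

The middle step uses $-\frac32\ln(1-R^2)\le2.21R^2\le kR^2/(1+R)$. Integration gives the claim on this range.

For $R\ge3/4$ we have $I>0.31$. Mills' bound $kp_-\le c$ gives

$$
1+\lambda\le1+\sqrt{\pi k/8}\,e^{k/2}<e^{0.155k^2}<e^{mI}.
$$

The middle inequality reads $10.3<11.9$ at $k=4$, and its right side has the larger logarithmic derivative for $k\ge4$.

We next show that the first entry in (A2) is the maximum. Put $y=mp_-/c^2$, so that $\lambda=p_+y$ and $y\le1/(2p_-)$. Since $z_-\le\frac98p_-$ and $z_+\le1-t^2$, we have $m\alpha_2\le\frac98y$. Also $G(1)\le p_-\ln(e/p_-)$ and $\ln(1/p_-)>3$. By concavity,

$$
\ln(1+\lambda)\ge2p_-y\ln\frac1{2p_-}\ge\frac98\,y\,p_-\ln\frac e{p_-}\ge m\alpha_2G(1).
$$

Lemma 1 now gives $\alpha_2G<I$ on $(0,1]$. At $R=1$ this says $\alpha_2<\alpha_1$. Proposition 2 is proved. ∎

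*The margin $\kappa_*$.* At $T=0$ we have $\alpha_2/\alpha_1=DH_2(p_+)$. Proposition 2 covers $k<1/2$ and $k\ge4$. On $[1,4]$, log-convexity gives $D<0.94$, since $D=0.925$ at $k=1$. On $[\frac12,1]$ both factors decrease; for $D$ this follows from the negative slope at $\kappa=1.15$. The product is $1.006$ at $\kappa=0.87$ and $0.991$ at $\kappa=0.88$.

## Appendix B: Quenched free entropy

We use the following special case of Theorem 1 of [9]. Let $w_0$ and the patterns be as in Section II, at any density $\alpha$. Draw labels $Y^\mu$ from a finite set, independently, with law $P(\cdot\,|\,w_0\cdot\xi^\mu/\sqrt N)$. Assume that $x\mapsto P(\cdot|x)$ is a fixed step function. Then, with $H$ denoting Shannon entropy,

$$
-\lim_{N\to\infty}\frac{H(Y|\xi)}N=\sup_{q\in[0,1]}\Big\{\inf_{r\ge0}\Big[\psi(r)-\frac{rq}2\Big]-\alpha H(Y_q|V)\Big\}. \tag{B1}
$$

Here $V,W$ are independent standard Gaussians, $Y_q\sim P(\cdot\,|\sqrt qV+\sqrt{1-q}\,W)$, and

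$$
\psi(r)=\mathbb E\ln\cosh(r+\sqrt rW)-r/2 .
$$

The function $\psi$ is convex. It satisfies $2\psi'(r)=\mathbb E\tanh(r+\sqrt rW)$, and $\psi(r)=r^2/4+o(r^2)$ at zero.

### B1. Concentration and the overlap between students

The law of $Z$ does not depend on $w_0$. Let $Z^{(\mu)}$ be the partition function without pattern $\mu$. The Efron–Stein inequality gives

$$
\operatorname{Var}\ln Z\le\sum_\mu\mathbb E\ln^2(Z/Z^{(\mu)}).
$$

For $T>0$, each term is at most $\beta^2$. For $T=0$, the ratio $Z/Z^{(\mu)}$ is the conditional probability of the observed label, given all patterns and the other labels. Since $x\ln^2x\le1$ on $[0,1]$, each term is at most $2$. In both cases $\operatorname{Var}\ln Z=O(M)$.

Now suppose that $\alpha G<I$ on $(0,1]$. Consider pairs of students whose teacher overlaps are at most $\eta$ in absolute value, and whose mutual overlap satisfies $|q|\ge\epsilon$. Given a label $\sigma$, the mean product of their weights on one pattern is

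$$
z_\sigma^2+(1-t)^2p_+p_-\rho(q)\le z_\sigma^2[1+\lambda_\sigma\rho(q)],
$$

up to an error that vanishes uniformly as $N\to\infty$ and then $\eta\to0$. As in Appendix A1, the total weight of these pairs is w.h.p. at most

$$
\exp N\Big[2F_{\rm P}+\max_{[\epsilon,1]}(\alpha G-I)+o_\eta(1)\Big].
$$

For small $\eta$, this is negligible compared with $Z^2$. Since $R\to0$, it follows that $q\to0$.

### B2. Strict inequality above $\alpha_2$

Suppose that patterns are drawn independently given a uniform hidden vector $w$. Consider the relative entropy of their joint marginal law with respect to the uniform law; $K$ in (3) is of this form. We use two facts about it.

- It cannot increase when a pattern is deleted or partially resampled, by data processing.
- Deleting a pattern lowers it by at most the relative entropy of that pattern given $w$, by the chain rule and convexity.

A direct calculation gives $\sum_\sigma\theta_\sigma c^2/p_\sigma=1/\alpha_2$. For $\alpha>\alpha_2$, we can therefore choose $\alpha'<\alpha$ and $0<b_\sigma<\sqrt{\theta_\sigma}$ with

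$$
J:=\alpha'\sum_\sigma b_\sigma^2c^2/p_\sigma>1 .
$$

Let $\chi_+(x)=\mathbf 1_{|x|\le\kappa}$ and $\chi_-=1-\chi_+$. For small $\epsilon$, consider an auxiliary model with density $\alpha'/\epsilon$ and three labels:

$$
P(\sigma|x)=\epsilon\,[\,b_\sigma\chi_\sigma(x)+(1-b_\sigma)p_\sigma\,]\quad(\sigma=\pm),\qquad P(0|x)=1-\sum_\sigma P(\sigma|x).
$$

Its labels are i.i.d. and independent of $w_0$. Let $K'$ be the relative entropy of its patterns given the labels. Then $\mathbb EK'=H(Y)-H(Y|\xi)$.

By (B1), for every $q$, the limit of $\mathbb EK'/N$ is at least $\inf_r[\psi(r)-rq/2]$ plus $\alpha'/\epsilon$ times the mutual information of $Y_q$ and $V$. The infimum is $-q^2/4+o(q^2)$.

The event $Y_q=\sigma$ has probability $\epsilon p_\sigma$. Given this event, $V$ has a density $g_\sigma$ relative to its Gaussian law. This density does not depend on $\epsilon$, and pointwise

$$
g_\sigma(V)=1-\sigma\,\frac{q\,b_\sigma c}{2p_\sigma}(V^2-1)+o(q).
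$$

Apply Fatou's lemma to $(g_\sigma\ln g_\sigma-g_\sigma+1)/q^2$, and drop the nonnegative contribution of the label $0$. This gives

$$
\lim\mathbb EK'/N\ge(J-1)q^2/4+o(q^2),
$$

with an error independent of $\epsilon$. Fixing a small $q$, we obtain a lower bound $\Delta>0$ that does not depend on $\epsilon$.

It remains to compare $K'$ with $K$. Since $P(0|x)\in[1-2\epsilon,1]$, a pattern labeled $0$ has relative entropy $O(\epsilon^2)$ given $w_0$. Deleting all such patterns costs $O(\epsilon)N$.

An auxiliary pattern labeled $\sigma$ has the law of an original pattern of that label, kept with probability $b_\sigma+o(1)$ and otherwise redrawn. It is thus noisier than the corresponding pattern under $Sf$. W.h.p. the auxiliary model also has fewer patterns of each label $\sigma=\pm$, since $\alpha'<\alpha$. On the exceptional event, $K'=O(N)$. Therefore

$$
\liminf\mathbb EK/N\ge\Delta-O(\epsilon),
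$$

which is positive for small $\epsilon$. ∎

### B3. Proof of Proposition 4

We begin with the first-moment isolation argument familiar from [5, 6]. Let $w$ be at Hamming distance $j$ from $w_0$, with $1\le j\le\delta N$. Write $w_0\cdot\xi=A+B$ and $w\cdot\xi=A-B$, where $A$ and $B$ are independent sums of $N-j$ and $j$ signs. The two labels differ whenever

$$
|B|\le\kappa\sqrt N\qquad\text{and}\qquad\kappa\sqrt N-|B|<A\le\kappa\sqrt N+|B| .
$$

This interval contains $|B|$ integers of the parity of $A$. By the local limit theorem, each has probability at least $C_1/\sqrt N$. Moreover,

$$
\mathbb E\big[|B|;\ |B|\le\kappa\sqrt N\big]\ge\sqrt{j/3}-j/(\kappa\sqrt N).
$$

For small $\delta$, the error probability is therefore at least $C_2\sqrt{j/N}$, with $C_2>0$ depending only on $\kappa$.

For $M\ge\alpha_1N/2$, the mean weight of $\{1-\delta<|R|<1\}$ is consequently at most

$$
2\sum_{1\le j\le\delta N}\exp\Big[j\ln\frac{eN}j-\tfrac12(1-t)C_2\alpha_1\sqrt{jN}\Big].
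$$

This tends to zero if $\delta$ is small.

For $M<\alpha_1N/2$, Proposition 3, concentration and monotonicity in $M$ give $Z\ge e^{N/4}$ w.h.p. For small $\delta$, the whole set $\{|R|>1-\delta\}$ is then negligible by counting. This proves (2), and it proves (3) for these $M$.

Convexity of $\rho$ in the angle gives $1-\rho\ge(2/\pi)\arccos|R|$. A new pattern thus multiplies the weight of a student, on average, by

$$
1-2(1-t)p_+p_-(1-\rho)+o(1)\le\exp\big[-\arccos|R|/\bar\alpha+o(1)\big]. \tag{B2}
$$

Also $h(R)\le\arccos|R|$, because $s\operatorname{sech}s\le1$. Hence $\mathbb EZ\to2$ for $\alpha>\bar\alpha$.

Let $M_N^*$ be the least $M$ with $\mathbb E\ln Z\le N^{2/3}$. The previous paragraph and Proposition 3 give (1).

If $\alpha_1N/2\le M<M_N^*$, concentration gives $Z\to\infty$ in probability. The set $\{|R|>1-\delta\}$ has weight $2+o(1)$, so (3) follows.

At $M=M_N^*$, w.h.p. $\ln Z\le2N^{2/3}$. By (B2) and the conditional Markov inequality, $\epsilon N$ further patterns make $Z_{[0,1-\delta]}$ exponentially small. This proves (4). ∎

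### B4. Proof of Theorem 2

The asymptotics in this subsection are for $k\to\infty$, after $N\to\infty$. We use $\ln(1/p_-)=k/2+O(\ln k)$. In case (c) this gives $t\le p_-/8$, so Theorem 1 and Proposition 2 apply.

*Case (a).* Put $m=(1-\epsilon)k/(2\ln k)$. Then $2^m\ge e^\beta\ge z_\sigma^{-1}$. The proof of Theorem 1 uses $\mathcal D$ only through Proposition 2. By (C1), it therefore suffices to show $\rho<B_m$ on $(0,1)$.

Let $\tau=\sqrt{(1-R)/(1+R)}$. By (A1), $\rho$ is the upper tail of a probability density in $\tau\in[0,1]$ proportional to

$$
e^{-k\tau^2/2}\cdot\frac{1-e^{-2ka}}{1+\tau^2}.
$$

The second factor decreases in $\tau$. Therefore

$$
\rho\le\mathbb P(|W|>\kappa\tau)\le\exp\big[-\tfrac12\max(k\tau^2,\kappa\tau)\big].
$$

We also have $h\le\tau^2\ln(e/\tau^2)$. If $\tau^2\ge k^{-1-\epsilon/2}$, this gives $(1+\epsilon/2)mh\le k\tau^2/2$ for large $k$. For smaller $\tau$, it gives $mh=o(\kappa\tau)$ uniformly. Hence $\rho\le e^{-(1+\epsilon/2)mh}$ everywhere.

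For $1/2\le R<1$ we have $I\ge1/8$. Integrating the derivative of $\ln(e^{mx}-1)$ from $I$ to $\ln2$ gives

$$
B_m\ge\exp\big[-mh/(1-e^{-m/8})\big]>\rho .
$$

For $0<R\le1/2$, use that $\rho/R^2$ is nondecreasing. Since $m=o(k)$,

$$
\rho\le4R^2e^{-k/6}<2^{-m-1}mR^2\le B_m .
$$

*Case (b): the two gaps.* Since $z_+\ge p_+$ and $z_-\ge t$,

$$
\frac{\alpha_2}{\bar\alpha}\ge\frac{2t\,p_+^2p_-}{\pi c^2}\ge e^{\epsilon k/2-O(\ln k)}>1 .
$$

Choose $\alpha'\in(\bar\alpha,\alpha_2)$. By (2), $\alpha'G<I$ on some interval $(0,\delta]$. For every $\alpha\le\alpha'$, Propositions 1 and 3 then exclude $|R|\in[\eta,\delta]$. For $\alpha>\bar\alpha$ the system is exact, and Proposition 4(2) supplies the gap below $1$. Since $G/I$ is bounded, the system is paramagnetic for small $\alpha$.

*Case (b): the suboptimal phase.* The partition function increases with $T$, so we bound it from below at $T=0$. There $\mathbb E\ln Z=N\ln2-H(Y|\xi)$, with $Y$ the teacher's labels.

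Fix $0<\epsilon'<\epsilon/(1+\epsilon)$, and take $r=(2-\epsilon')\ln k$ and $q=2\psi'(r)$. For this $q$, the infimum in (B1) is attained at $r$. Since $\ln2+\psi(r)\ge r/2$,

$$
\liminf F_N\ge r(1-q)/2-\alpha H(Y_q|V). \tag{B3}
$$

Moreover, $1-q\ge\mathbb P(W<-\sqrt r)=k^{-1+\epsilon'/2+o(1)}$. In particular, $k(1-q)/\ln k\to\infty$.

Let $\nu(V)=\mathbb P(Y_q=-1|V)$ and $\tilde\nu(V)=p_-e^{-kq/2}\cosh(\kappa\sqrt qV)$. Both have mean $p_-$, so

$$
H(Y_q|V)\le\mathbb E[\nu\ln(e/\nu)]\le\mathbb E[\nu\ln(e/\tilde\nu)] .
$$

With $X=\sqrt qV+\sqrt{1-q}\,W$, we have

$$
\mathbb E[\nu|V|]\ge\mathbb E[V\operatorname{sign}X;\ |X|>\kappa]\ge\sqrt q\,\kappa\,p_- .
$$

Using $\cosh x\ge e^{|x|}/2$, we obtain

$$
H(Y_q|V)\le p_-\big[\ln(2e/p_-)-kq/2\big]=(1+o(1))\,p_-k(1-q)/2 .
$$

The right side of (B3) is therefore positive whenever $\alpha kp_-\le(2-2\epsilon')\ln k$.

In case (b) we have $t\ge p_-$, so $z_-\le2t$ and

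$$
\alpha_1kp_-\le\frac{k\ln2}{\beta-\ln2}\le\frac{2+o(1)}{1+\epsilon}\ln k<(2-2\epsilon')\ln k .
$$

Hence $\liminf F_N>0\ge F_{\rm P}$ on an interval of positive length starting at $\alpha_1$. On this interval, Proposition 1 keeps $|R|$ away from $0$, and Proposition 4(3) keeps it away from $1$. ∎
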